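\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\fN}{{\mathfrak N}}
\newcommand{\fU}{{\mathfrak U}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
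\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spl}{\operatorname{Spl}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{Deformations of Picard bundles for reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14H60, 14D20, 14F08}


\begin{abstract}
Let $X$ be a smooth projective curve of genus $g\ge2$, let $G$ be a connected
reductive group and let $V$ be an irreducible representation of $G$ with
$\dim V\ge2$. A vector bundle $F$ on $X$ determines a Picard complex $\cW(F)$ on
the moduli stack of $G$-bundles. For semistable $F$ we prove that its
infinitesimal deformations are exactly those obtained by deforming $F$ and by
tensoring with line bundles. This extends the theorem of Kempf and Mukai to all
such $G$ and $V$, with no exception for hyperelliptic curves. For the moduli
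spaces of stable vector bundles of coprime rank $n$ and degree $d$, with
$(n-1)(g-1)\ge3$, we obtain complete families of deformations of the Picard
bundles of all Schur functors, with fixed or varying determinant. In the fixed
determinant case we also determine the deformations of the tangent bundle and,
for $g\ge3$, the Schur functors whose Picard transform is fully faithful. Up to
duals and determinant twists, these are the exterior powers and the symmetric
powers of degree less than $n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth connected complex projective curve of genus $g\ge2$, with
Jacobian $J$. The classical Picard bundles are the direct images on $J$ of
Poincar\'e bundles of large degree. Kempf \cite{ke} and Mukai \cite{mu} showed
that they are simple and found their deformations. If $X$ is not hyperelliptic,
the space of infinitesimal deformations has dimension $2g$ and is accounted for
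by line bundles on $X$ and line bundles on $J$. If $X$ is hyperelliptic, its
dimension is $3g-2$.

Let $\cM_\xi$ be the moduli space of stable bundles on $X$ of rank $n\ge2$ with
determinant $\xi$ of degree $d$ prime to $n$. The direct images of the universal
bundle on $X\times\cM_\xi$ were studied from this point of view by Balaji and
Vishwanath \cite{bv} for $n=2$, and by Biswas, Brambila-Paz and Newstead
\cite{bbn1} for all $n$. The latter authors then allowed a twist by a vector
bundle on $X$ \cite{bbn2}. They suggested in \cite{bbn1} that the construction
should be viewed as a Fourier--Mukai transform. It is now known to give a fully
faithful functor $D^b(X)\to D^b(\cM_\xi)$, by work of Narasimhan \cite{na},
Fonarev and Kuznetsov \cite{fk}, Belmans and Mukhopadhyay \cite{bm}, and Lee and
Moon \cite{lm1}.

These results concern the standard representation of ${\rm GL}_n$. The
construction makes sense for any representation of any reductive group, and for
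the adjoint representation it produces the tangent bundle of the moduli space.
Wang and Wen \cite{ww} have recently studied the stability of such sheaves. In
this paper we solve the deformation problem for all irreducible representations.

Let $G$ be a connected reductive group with derived group $G'$. We denote by
$\fM$ a connected component of one of the following smooth stacks:
\begin{itemize}
\item the stack $\Bun_G$ of $G$-bundles on $X$ (the {\em free case});
\item the stack of $G$-bundles $P$ with an isomorphism from $P/G'$ to a fixed
$G/G'$-bundle (the {\em fixed case}).
\end{itemize}
Put $A=H^1(\fM,\cO)$. This space has dimension $g\dim(G/G')$ in the free case and
is zero in the fixed case. We call an open substack $\fU\subset\fM$ {\em big} if
it is quasi-compact and its complement has codimension at least $4$. Big open
substacks exist for every $g\ge2$, and the stable locus is big when $g\ge5$.

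Fix an irreducible representation $V$ of $G$ with $\dim V\ge2$, and let $\cV$ be
the vector bundle on $X\times\fM$ associated with the universal $G$-bundle. For a
vector bundle $F$ on $X$, the {\em Picard complex} on a big open substack $\fU$ is
$$
\cW(F)\,:=\,Rp_{\fU*}(\cV\otimes p_X^*F).
$$
It is a perfect complex, and we call it a {\em Picard bundle} when it is a vector
bundle. Our main result is the following.

\medskip
{\bf Theorem \ref{main}.}
{\em Let $F_1$, $F_2$ be vector bundles on $X$ such that
$\mu_{\max}(F_2)-\mu_{\min}(F_1)<2g-2$. Then the natural map
$$
H^i\big(X\times\fU,\,p_X^*(F_1^*\otimes F_2)\big)\longrightarrow
\Ext^i_{\fU}(\cW(F_1),\cW(F_2))
$$
is bijective for $i\le1$ and injective for $i=2$. In particular, for semistable
$F$,
$$
\End\cW(F)\cong H^0(X,\End F),\qquad
\Ext^1(\cW(F),\cW(F))\cong H^1(X,\End F)\oplus A .
$$}

There is no restriction on the highest weight of $V$ or on the slope of $F$. The
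bound $2g-2$ is sharp (Remark \ref{sharp}). The proof also shows why the
hyperelliptic exception disappears when $\dim V\ge2$ (Remark \ref{kempf}).

Now let $G={\rm GL}_n$ and $(n,d)=1$. Let $\cM$ be either $\cM_\xi$ or the moduli
space $\cM(n,d)$ of all stable bundles of rank $n$ and degree $d$, and let $\cU$
be a universal bundle. We have $V=S^\lambda\C^n$ for a highest weight
$\lambda=(\lambda_1\ge\dots\ge\lambda_n)$, and we take $\cV=S^\lambda\cU$. Write
$|\lambda|=\sum\lambda_i$. Let $\cM(n_0,d_0)$ be the moduli space of stable
bundles of any rank $n_0\ge1$ and degree $d_0$, and let $\Spl(\cM)$ be the
algebraic space of simple sheaves on $\cM$ \cite{ak}.

\medskip
{\bf Theorem \ref{family}.}
{\em Suppose that $(n-1)(g-1)\ge3$ and $|\lambda|d/n+d_0/n_0>2g-2$. Then
$$
\phi:\cM(n_0,d_0)\times\Pic^0(\cM)\longrightarrow\Spl(\cM),\qquad
(F,N)\longmapsto\cW(F)\otimes N,
$$
is an open immersion.}
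\medskip

For $\cM=\cM(n,d)$ and $n_0=1$ the source of $\phi$ is $J\times J$, exactly as in
the theorem of Kempf and Mukai. We do not prove that the bundles $\cW(F)$ are
stable, which is why the statement is made in terms of simple sheaves.

Theorem \ref{main} has three further consequences. The tangent bundle of
$\cM_\xi$ has a $g$-dimensional space of deformations, all obtained from $J$
(Corollary \ref{tangent}). If $|\lambda|\ne0$, a Picard bundle on $\cM(n,d)$
extends to a first order deformation of $\cM(n,d)$ only when that deformation
comes from $X$ (Corollary \ref{schottky}). The sheaves of Wang and Wen are simple
for all highest weights when $g\ge5$ (Corollary \ref{simple}).

Finally we determine when the Picard construction is a Fourier--Mukai embedding.

\medskip
{\bf Theorem \ref{fm}.}
{\em Let $g\ge3$. The functor $D^b(X)\to D^b(\cM_\xi)$ with kernel $S^\lambda\cU$
is fully faithful if and only if, up to duality and a power of the determinant,
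$S^\lambda\C^n$ is $\bigwedge^a\C^n$ or $\Sym^a\C^n$ with $1\le a<n$.}
\medskip

As in \cite{bbn1}, we begin by writing the Ext groups as cohomology groups on
$X\times X\times\fU$. We then allow poles along the diagonal, which replaces the
problem by one about differential operators along $X$. This device is classical;
see for example \cite{bs}. The contributions of the operators of positive order
cancel, because the Atiyah class of $\cV$ has a non-zero trace-free part. The
cohomology of $\fM$ that we need comes from Teleman's Borel--Weil--Bott theorem
\cite{te} through a Hecke transformation. Teleman's theorem has been combined
with weight estimates on the unstable strata by Xu and Yau \cite{xy} and by Lee
and Moon \cite{lm2}, and Section \ref{sfm} follows their method.

\smallskip
{\it Notation and assumptions.} We work over $\C$. The symbols $G$, $V$, $\fM$,
$\fU$ and $A$ keep the meanings given above. We write $K$ and $T$ for the
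canonical and tangent bundles of $X$, and $\Delta$ for the diagonal of
$X\times X$. The Lie algebra of $G'$ is $\fg'=\bigoplus\fg_j$, with $\fg_j$
simple. For a representation $U$ and $x\in X$, we denote by $U_x$ the restriction
to $\{x\}\times\fM$ of the bundle associated with $U$, and similarly on other
stacks of bundles. Trace-free endomorphisms are denoted by $\End_0$. Pull-backs
from $X$ and $X\times X$ are often suppressed.

\section{Cohomology of $\cW(F_2)\otimes\cW(F_1)^*$}

Let $F_1,F_2$ be vector bundles on $X$ and put $\cH=F_1^*\otimes F_2$. On
$X\times X\times\fU$ define
$$
\cB=p_{13}^*\cV\otimes p_{23}^*\cV^*,\qquad
\cE=\cB\otimes\big(F_2\boxtimes(F_1^*\otimes K)\big).
$$
For $k\ge0$ put
$$
\cD_k=\cE((k+1)\Delta)/\cE,\qquad \cD=\bigcup_k\cD_k=\cE(\infty\Delta)/\cE .
$$
We regard these as sheaves on $X\times\fU$ by means of $p_{13}$. Then $\cD_k$ is
the sheaf of differential operators along $X$ of order at most $k$ from
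$\cV\otimes F_1$ to $\cV\otimes F_2$. Since $\cO(\Delta)|_\Delta=T$, we have (with
$\cD_{-1}=0$)
\begin{equation}\label{symbol}
\cD_k/\cD_{k-1}\cong\End\cV\otimes\cH\otimes T^k .
\end{equation}

\begin{propn}\label{duality}
For all $i$ there is an isomorphism
$$
\Ext^i_\fU(\cW(F_1),\cW(F_2))\cong H^{i+1}(X\times X\times\fU,\,\cE).
$$
Under it, the connecting map $H^i(\cD_0)\to H^{i+1}(\cE)$ is, up to sign, the map
$$
\Ext^i(\cV\otimes F_1,\cV\otimes F_2)\longrightarrow\Ext^i(\cW(F_1),\cW(F_2))
$$
given by the functor $Rp_{\fU*}$.
\end{propn}

\begin{proof}
By relative Serre duality the dual of $\cW(F_1)$ is
$Rp_{\fU*}(\cV^*\otimes F_1^*\otimes K)[1]$. The K\"unneth formula gives the
isomorphism. A class $e$ in the cohomology of $\cE$ acts on $\cW(F_1)$ by cup
product, followed by the trace map along the second copy of $X$. Suppose that $e$
is the boundary of a class $f$ in the cohomology of $\cD_0$. Then this action is
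$f$, followed by the boundary map of
$$
0\longrightarrow p_2^*K\longrightarrow p_2^*K(\Delta)\longrightarrow\cO_\Delta
\longrightarrow0,
$$
followed by the trace. The composite of the last two maps is $\pm1$, because the
trace is given by the residue.
\end{proof}

Let $\cR^i=R^ip_{12*}\cB$, a quasi-coherent sheaf on $X\times X$. The obstruction
to extending the identity section of $\cB|_{\Delta\times\fU}=\End\cV$ to the first
order neighbourhood of $\Delta\times\fU$ is the Atiyah class of $\cV$ in the
direction of $X$. It defines a homomorphism
$$
\kappa_V:T\longrightarrow R^1p_{X*}\End\cV .
$$
The next two propositions will be proved in Section \ref{sproof}.

\begin{propn}\label{off}
On $X\times X-\Delta$ we have $\cR^0=\cR^1=0$. On the same open set, $\cR^2$ is
either zero or isomorphic to $(T\otimes L)\boxtimes(T\otimes L^{-1})$ for a line
bundle $L$ on $X$.
\end{propn}

\begin{propn}\label{on}
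Let $m=\dim\Hom_G(\fg',\End V)$. Then
$$
p_{X*}\cO=\cO_X,\quad R^1p_{X*}\cO=A\otimes\cO_X,\quad p_{X*}\End_0\cV=0,\quad
R^1p_{X*}\End_0\cV\cong T^{\oplus m}.
$$
The last isomorphism can be chosen so that the trace-free part of $\kappa_V$ is
the inclusion of the first summand.
\end{propn}

Granting these, we prove the main theorem.

\begin{thm}\label{main}
Let $F_1$, $F_2$ be vector bundles on $X$ such that
$\mu_{\max}(F_2)-\mu_{\min}(F_1)<2g-2$. Then the natural map
$$
H^i\big(X\times\fU,\,p_X^*(F_1^*\otimes F_2)\big)\longrightarrow
\Ext^i_{\fU}(\cW(F_1),\cW(F_2))
$$
is bijective for $i\le1$ and injective for $i=2$. In particular, for semistable
$F$,
$$
\End\cW(F)\cong H^0(X,\End F),\qquad
\Ext^1(\cW(F),\cW(F))\cong H^1(X,\End F)\oplus A .
$$
\end{thm}

\begin{proof}
The hypothesis on the slopes gives
\begin{equation}\label{neg}
H^0(X,\cH\otimes T^k)=0\qquad\text{for }k\ge1 .
\end{equation}
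Embed $\cH$ in $\cD_0=\End\cV\otimes\cH$ using the identity of $\cV$. By
Proposition \ref{duality}, the map in the statement is, up to sign, the composite
$$
H^i(X\times\fU,\cH)\stackrel{\alpha}{\longrightarrow}H^i(X\times\fU,\cD)
\stackrel{\beta}{\longrightarrow}H^{i+1}(X\times X\times\fU,\cE).
$$
We show that each of $\alpha$ and $\beta$ is bijective for $i\le1$ and injective
for $i=2$. Since $\fU$ is quasi-compact with affine diagonal, cohomology and
higher direct images commute with the unions that occur.

\smallskip
{\em The map $\beta$.} It is enough to prove that $H^i(\cE(\infty\Delta))=0$ for
$i\le2$. This is the cohomology of $\cE$ on $(X\times X-\Delta)\times\fU$. By
Proposition \ref{off} and the Leray spectral sequence, it vanishes for $i\le1$.
For $i=2$ it is zero or equal to
\begin{equation}\label{adjoint}
H^0\big(X\times X-\Delta,\ (F_2\otimes L\otimes T)\boxtimes(F_1\otimes L)^*\big).
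\end{equation}
If an element of \eqref{adjoint} has a pole of order $j\ge1$ along $\Delta$, its
leading term is a non-zero section of $\cH\otimes T^{j+1}$. This contradicts
\eqref{neg}. So \eqref{adjoint} is equal to
$$
H^0(X,F_2\otimes L\otimes T)\otimes H^0(X,(F_1\otimes L)^*).
$$
If both factors were non-zero, we would have $\mu_{\max}(F_2)+\deg L\ge2g-2$ and
$\mu_{\min}(F_1)+\deg L\le0$, contrary to the hypothesis.

\smallskip
{\em The map $\alpha$.} Put $\cQ=\cD/\cH$, and filter it by $\cQ_k=\cD_k/\cH$ for
$k\ge0$ and $\cQ_{-1}=0$. It is enough to prove that $H^i(\cQ)=0$ for $i\le1$.
Writing $R^i$ for $R^ip_{X*}$, we shall show that
\begin{equation}\label{goal}
R^0\cQ=0\qquad\text{and}\qquad H^0(X,R^1\cQ)=0 .
\end{equation}
By \eqref{symbol}, the graded pieces of $\cQ$ are $\gr_0=\End_0\cV\otimes\cH$ and
$\gr_k=\End\cV\otimes\cH\otimes T^k$ for $k\ge1$. Proposition \ref{on} gives
$R^0\gr_0=0$ and $R^0\gr_k=\cH\otimes T^k$ for $k\ge1$. Consider the connecting
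maps
$$
\partial_k:R^0\gr_{k+1}\longrightarrow R^1\gr_k\qquad(k\ge0).
$$
The sheaf $\cD_{k+1}/\cD_{k-1}$ is the restriction of $\cB$ to the first order
neighbourhood of $\Delta\times\fU$, tensored with a bundle coming from
$X\times X$. Hence, up to sign, $\partial_k$ is
$\kappa_V\otimes{\rm id}_{\cH\otimes T^k}$ for $k\ge1$, and $\partial_0$ is the
trace-free part of $\kappa_V\otimes{\rm id}_{\cH}$. By Proposition \ref{on}, every
$\partial_k$ is injective, and
$$
\operatorname{coker}\partial_0\cong(\cH\otimes T)^{\oplus(m-1)},\qquad
\operatorname{coker}\partial_k\cong
(\cH\otimes T^{k+1})^{\oplus(m-1)}\oplus(A\otimes\cH\otimes T^k)
$$
for $k\ge1$. By \eqref{neg}, none of these cokernels has a non-zero section.

Take a local section of $R^0(\cQ/\cQ_k)$, where $k\ge-1$. If it lies in
$\cQ_j/\cQ_k$ with $j>k+1$, then its image in $R^0\gr_j$ is killed by
$\partial_{j-1}$ and so is zero. By descending induction on $j$,
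\begin{equation}\label{rzero}
R^0(\cQ/\cQ_k)=R^0\gr_{k+1}.
\end{equation}
Taking $k=-1$ gives $R^0\cQ=0$.

Next let ${\mathcal I}_k$ be the image of $R^1\cQ_k$ in $R^1\cQ$. These subsheaves
exhaust $R^1\cQ$. The quotient ${\mathcal I}_k/{\mathcal I}_{k-1}$ embeds in
$R^1(\cQ/\cQ_{k-1})$, and it lies in the image of $R^1\gr_k$. By \eqref{rzero},
that image is $\operatorname{coker}\partial_k$. Thus no
${\mathcal I}_k/{\mathcal I}_{k-1}$ has a non-zero section, and \eqref{goal}
follows.

The last assertion of the theorem follows from the K\"unneth formula on
$X\times\fU$.
\end{proof}

\begin{rem}\label{sharp}
Suppose that $m\ge2$, as for the adjoint representation of ${\rm SL}_n$ with
$n\ge3$. Let $F_1$ be semistable and $F_2=F_1\otimes K$. Then $\cH\otimes T$ has a
non-zero section. Placing it in the second summand of $R^1\gr_0$, we get a class
in $H^1(\End_0\cV\otimes\cH)\subset H^1(\cD_0)$ whose image in $H^1(\cQ)$ is not
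zero. So $\alpha$ is not surjective for $i=1$, while $\beta$ is still injective.
Hence the strict inequality in Theorem \ref{main} cannot be weakened.
\end{rem}

\begin{rem}\label{kempf}
Consider the excluded case of the standard character of ${\mathbb G}_m$, with
$F_1=F_2$ a line bundle. Then $\gr_0=0$, so $R^0\gr_1=T$ is no longer cancelled.
The same calculation gives $H^1(\cQ)=H^1(X,T)$. The additional deformations form
the kernel of the map $H^1(X,T)\to H^1(X,\cO_X)\otimes A$ induced by $\kappa_V$.
This is the differential of the period map, and its kernel has dimension $g-2$
when $X$ is hyperelliptic. It is the exception found by Kempf.
\end{rem}

\section{The Hecke transformation}

In this section we compute the cohomology of $\End V_x$ and $V_x\otimes V_y^*$ in
low degrees. Let $\widetilde G$ be the simply connected cover of $G'$. We start
on $\Bun_{\widetilde G}$ and then pass to $\fM$.

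Suppose first that $\widetilde G$ is simple. Let $\rho$ be half the sum of the
positive roots, $\theta$ the highest root and $h$ the dual Coxeter number. Let
$W_{\rm aff}$ be the affine Weyl group, generated by the simple reflections and
the reflection $s_0$ in the hyperplane $\langle\,\cdot\,,\theta^\vee\rangle=h$. We
call a dominant weight $\nu$ {\em regular} if $\nu+\rho=w(\rho)$ for some
$w\in W_{\rm aff}$, and we then write $\ell(\nu)$ for the length of $w$. The
following is the level zero case of the Borel--Weil--Bott theorem of \cite{te}.

\begin{thm}[Teleman]\label{teleman}
Let $x_1,\dots,x_r$ be distinct points of $X$ and let $U_1,\dots,U_r$ be
irreducible representations with highest weights $\nu_1,\dots,\nu_r$. The
cohomology of $\bigotimes(U_i)_{x_i}$ on $\Bun_{\widetilde G}$ vanishes unless all
the $\nu_i$ are regular. In that case it is one-dimensional and lies in degree
$\sum\ell(\nu_i)$.
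\end{thm}

A regular weight lies in the root lattice. Since $s_0(\rho)=\rho+\theta$, we have
\begin{equation}\label{length}
\ell(\nu)=0\iff\nu=0,\qquad\ell(\nu)=1\iff\nu=\theta .
\end{equation}
For a product of simple groups we apply Theorem \ref{teleman} to each factor and
use the K\"unneth formula.

The Atiyah class of the universal principal bundle in the direction of $X$ has a
component in each simple factor $\fg_j$. Evaluating it on a non-zero tangent
vector at $x$ gives a class $\kappa_{j,x}\in H^1((\fg_j)_x)$. This class is
defined on each of our stacks and depends only on the universal adjoint bundle
near $x$.

\begin{lemma}\label{classes}
On $\Bun_{\widetilde G}$, the classes $\kappa_{j,x}$ and
$\kappa_{j,x}\cup\kappa_{j,y}\in H^2((\fg_j)_x\otimes(\fg_j)_y)$ are non-zero for
all $x\ne y$.
\end{lemma}

\begin{proof}
Choose a root of $\fg_j$, and a $\widetilde G$-bundle $P$ induced from the maximal
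torus for which the corresponding root line bundle $L$ has degree at least
$2g+3$. The vector group $\Gamma=H^0(X,L(-x-y))$ acts on $P$ through the root
subgroup. This gives a morphism $B\Gamma\to\Bun_{\widetilde G}$.

An element $s\in\Gamma$ acts trivially on the fibre of $P$ at $x$. On the first
order neighbourhood of $x$ it acts through its derivative $s'(x)\in\fg_j$. So
$\kappa_{j,x}$ pulls back, up to sign, to the homomorphism $s\mapsto s'(x)$ in
$H^1(B\Gamma,\fg_j)=\Gamma^*\otimes\fg_j$. The same holds at $y$. The two linear
forms on $\Gamma$ which occur are independent, because $H^1(X,L(-2x-2y))=0$. Since
$H^*(B\Gamma,\cO)=\bigwedge^*\Gamma^*$, both classes and their product are
non-zero.
\end{proof}

Fix $P_0\in\fM$. Let $\cG$ be the group scheme on $X$ obtained by twisting
$\widetilde G$ by $P_0$ through the adjoint action, and let $\fN$ be the stack of
$\cG$-torsors. For $G={\rm GL}_n$ this is the stack of vector bundles $E$ with an
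isomorphism $\det E\cong\xi$.

\begin{lemma}\label{hecke}
Theorem \ref{teleman} and Lemma \ref{classes} hold with $\fN$ in place of
$\Bun_{\widetilde G}$.
\end{lemma}

\begin{proof}
Choose $p\in X$ different from the points involved. The adjoint bundle of $P_0$
is trivial on $X-\{p\}$ \cite{ds}. So $\cG$ is constant there, and at $p$ it is
given by a parahoric subgroup of the loop group of $\widetilde G$. Conjugating
this subgroup in the loop group changes neither $\fN$ nor the universal torsor on
$(X-\{p\})\times\fN$ (see \cite{he}). We may therefore assume that it contains
the standard Iwahori subgroup.

Let ${\mathfrak H}$ be the stack of $\widetilde G$-bundles with a Borel reduction
at $p$. We obtain a Hecke correspondence
$$
\Bun_{\widetilde G}\longleftarrow{\mathfrak H}\longrightarrow\fN
$$
in which both maps are bundles of flag varieties. Pull-back by either map
preserves cohomology. The two universal torsors have isomorphic pull-backs to
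$(X-\{p\})\times{\mathfrak H}$. Hence the bundles $U_x$ and the classes
$\kappa_{j,x}$ correspond.
\end{proof}

Let $Z$ be the connected centre of $G$ in the free case and the trivial group in
the fixed case. Then $\cG\times Z$ maps by a central isogeny to the twist by $P_0$
of $G$, respectively of $G'$. This gives a morphism
$$
q:\fN\times\Bun_Z^0\longrightarrow\fM,
$$
where $\Bun^0_Z\cong J^{\dim Z}\times BZ$ is the neutral component. Let $C$ be the
kernel of the isogeny. The obstruction to lifting a torsor lies in $H^2(X,C)$ and
is locally constant in families. When it vanishes, the lifts form a torsor under
the stack of $C$-bundles on $X$. So $q$ is a gerbe with finite band over a finite
\'etale cover of $\fM$. In particular $\cO_\fM$ is a direct summand of $Rq_*\cO$,
and
\begin{equation}\label{inject}
q^*\text{ is injective on the cohomology of every vector bundle on }\fM .
\end{equation}
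It follows that $H^0(\fM,\cO)=\C$ and $A\subset H^1(J^{\dim Z},\cO)$. This
inclusion is an equality. Indeed, in the free case $Z\to G/G'$ is an isogeny, so
every class comes from $\Bun_{G/G'}$.

\begin{propn}\label{fibre}
Let $x\ne y$ be points of $X$.

{\rm (i)} We have $H^0(\fU,\End_0V_x)=0$. The map
$$
\Hom_G(\fg',\End V)\longrightarrow H^1(\fU,\End_0V_x),\qquad
\varphi\longmapsto\varphi_*\Big(\sum_j\kappa_{j,x}\Big),
$$
is an isomorphism.

{\rm (ii)} We have $H^i(\fU,V_x\otimes V_y^*)=0$ for $i\le1$. The same holds for
$i=2$ unless $V\cong\fg_j\otimes\chi$ for some $j$ and some character $\chi$ of $G$.

{\rm (iii)} Let $V=\fg_j\otimes\chi$. If $\chi|_Z$ is trivial, then
$H^2(\fU,V_x\otimes V^*_y)$ has basis $\kappa_{j,x}\cup\kappa_{j,y}$. If $\chi|_Z$
is non-trivial and $\cO_X(x-y)$ has infinite order, then this group is zero.
\end{propn}

\begin{proof}
Since $\fM$ is smooth and $\fU$ is big, a vector bundle has the same cohomology
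on $\fU$ and on $\fM$ in degrees at most $2$. We use \eqref{inject}, Lemma
\ref{hecke} and the K\"unneth formula.

The centre of $G$ acts trivially on $\End_0V$. By Schur's lemma, each irreducible
summand $U$ of $\End_0V$ is non-trivial as a $\widetilde G$-module. By
\eqref{length}, $U_x$ has no sections, and $H^1(U_x)=0$ unless $U\cong\fg_j$ for
some $j$. In that case $H^1(U_x)$ has dimension at most $1$ and contains the
non-zero class $\kappa_{j,x}$. This proves (i).

The restriction of $V$ to $\widetilde G$ is a tensor product of irreducible
representations $V_j$ of the simple factors, and at least one $V_j$ is
non-trivial. For such a factor, the cohomology of $(V_j)_x\otimes(V_j)^*_y$ lies
in degrees at least $2$. Degree $2$ occurs only if $V_j$ is the adjoint
representation. This proves (ii).

In (iii), the group in question embeds in
$$
H^2\big(\fN,(\fg_j)_x\otimes(\fg_j)_y\big)\otimes
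H^0\big(\Bun^0_Z,\chi_x\otimes\chi_y^{-1}\big),
$$
whose first factor has basis $\kappa_{j,x}\cup\kappa_{j,y}$. If $\chi|_Z$ is
trivial, the line bundle on $X\times\fM$ associated with $\chi$ comes from $X$.
The class $\kappa_{j,x}\cup\kappa_{j,y}$ is then defined on $\fM$, and the first
assertion follows. Otherwise $\chi_x\otimes\chi_y^{-1}$ is a point of
$\Pic^0(J^{\dim Z})$, one of whose coordinates is a non-zero multiple of $x-y$. If
$x-y$ has infinite order, this line bundle has no sections.
\end{proof}

\section{Proof of Propositions \ref{off} and \ref{on}}\label{sproof}

The stack $\fU$ need not be proper, so we first record a form of base change which
requires no coherence.

\begin{lemma}\label{bc}
Let $S$ be a smooth variety and $\cK$ a bounded below complex of quasi-coherent
sheaves on $S$. Suppose that $H^i(\cK\otimes^Lk(s))=0$ for all $i<c$ and all
points $s\in S$, closed or not. Then $H^i(\cK)=0$ for $i<c$, and $H^c(\cK)$ is
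torsion-free.
\end{lemma}

\begin{proof}
Let $H^i(\cK)$ be the lowest non-zero cohomology sheaf. Let $s$ be an associated
point of this sheaf, of codimension $e$. Then $\Ext^i(k(s),\cK_s)\ne0$. By the
Koszul resolution of $k(s)$, this group is $H^{i-e}(\cK\otimes^Lk(s))$. So
$i\ge c+e$, which gives both assertions.
\end{proof}

Let $S$ be $X$ or $X\times X-\Delta$. The derived direct image on $S$ of a vector
bundle on $S\times\fU$ is computed by a bounded below \v Cech complex of flat
sheaves. Its derived fibre at $s$ is therefore the cohomology of the fibre over
$s$. The algebraic closure of $k(s)$ is isomorphic to $\C$ as a field. Thus
Proposition \ref{fibre}, applied to the base change of $X$, describes these fibres
at all points of $S$.

\medskip
{\it Proof of Proposition \ref{off}.}
We work on $S=X\times X-\Delta$. By Proposition \ref{fibre}(ii) and Lemma
\ref{bc}, $\cR^0=\cR^1=0$ and $\cR^2$ is torsion-free. At the generic point of $S$
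the line bundle $\cO_X(x-y)$ has infinite order. So $\cR^2$ vanishes there, and
hence everywhere on $S$, unless $V=\fg_j\otimes\chi$ with $\chi|_Z$ trivial.

In the remaining case, the line bundle associated with $\chi$ is the pull-back of
a line bundle $L$ on $X$. The product of the two Atiyah classes defines a morphism
$$
\big((T\otimes L)\boxtimes(T\otimes L^{-1})\big)[-2]\longrightarrow Rp_{12*}\cB .
$$
By Proposition \ref{fibre}(iii), its cone satisfies the hypothesis of Lemma
\ref{bc} on $S$ with $c=3$. So the morphism is an isomorphism on $H^2$.
\hfill$\Box$

\medskip
{\it Proof of Proposition \ref{on}.}
The assertions about $\cO$ hold by flat base change. The Atiyah class defines a
morphism
$$
\Hom_G(\fg',\End V)\otimes T[-1]\longrightarrow Rp_{X*}\End_0\cV .
$$
By Proposition \ref{fibre}(i), its cone satisfies the hypothesis of Lemma
\ref{bc} with $c=2$. Hence $p_{X*}\End_0\cV=0$ and
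$$
R^1p_{X*}\End_0\cV\cong\Hom_G(\fg',\End V)\otimes T .
$$
The trace-free part of $\kappa_V$ corresponds to the action map
$\fg'\to\End V$. This map is non-zero because $V$ is irreducible of dimension at
least $2$, and we take it as the first vector of a basis.
\hfill$\Box$

\medskip
The proof of Theorem \ref{main} is now complete.

\section{Families of deformations}

Let $G={\rm GL}_n$ with $(n,d)=1$, and let $\cM$ be $\cM_\xi$ or $\cM(n,d)$. The
bundles having a subbundle of rank $r$ and degree $e>rd/n$ form a locus of
codimension at least
$$
r(n-r)(g-1)+ne-rd\ \ge\ (n-1)(g-1)+1
$$
in the moduli stack. So the stable locus $\fU$ is big when $(n-1)(g-1)\ge3$. It is
a gerbe over $\cM$, and its universal bundle differs from the pull-back of $\cU$
by a line bundle on $\fU$. Consequently Theorem \ref{main} holds with $\cM$ in
place of $\fU$ and with $\cV=S^\lambda\cU$.

\begin{thm}\label{family}
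Suppose that $(n-1)(g-1)\ge3$ and $|\lambda|d/n+d_0/n_0>2g-2$. Then
$$
\phi:\cM(n_0,d_0)\times\Pic^0(\cM)\longrightarrow\Spl(\cM),\qquad
(F,N)\longmapsto\cW(F)\otimes N,
$$
is an open immersion.
\end{thm}

\begin{proof}
For $E\in\cM$ and $F\in\cM(n_0,d_0)$, the bundle $S^\lambda E\otimes F$ is
semistable of slope greater than $2g-2$. So $\cW(F)$ is a vector bundle, and its
formation commutes with base change. It is simple by Theorem \ref{main}. Universal
families exist \'etale locally on $\cM(n_0,d_0)$, so $\phi$ is a morphism.

The differential of $\phi$ is the natural map
$$
H^1(X,\End F)\oplus H^1(\cM,\cO)\longrightarrow H^1(\cM,\End\cW(F)),
$$
which is bijective by Theorem \ref{main}. A morphism from a smooth variety which
is bijective on Zariski tangent spaces induces isomorphisms of complete local
rings. Thus $\phi$ is \'etale, and it remains to prove that it is injective.

Suppose that $\cW(F_1)\cong\cW(F_2)\otimes N$ with $N\in\Pic^0(\cM)$. We have
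$\Pic^0(\cM_\xi)=0$. Restricting to $\cM_\xi$ and applying Theorem \ref{main}
gives $F_1\cong F_2$. This settles the case $\cM=\cM_\xi$. For $\cM=\cM(n,d)$, the
bundle $N$ is trivial on the fibres of $\det:\cM\to\Pic^d(X)$. So it is the
pull-back of a numerically trivial line bundle $N'$. Since $\cW(F_1)$ is simple on
every fibre, $\det_*\End\cW(F_1)=\cO$. The given isomorphism therefore yields a
non-zero section of $N'$, and $N$ is trivial.
\end{proof}

In particular, if some $\cW(F)$ is stable for a polarisation of $\cM$, then it is
a smooth point of the moduli space of stable sheaves. The component through it is
birational to $\cM(n_0,d_0)\times\Pic^0(\cM)$.

\begin{coro}\label{tangent}
Suppose that $(n-1)(g-1)\ge3$. Then
$$
H^1(\cM_\xi,\End T\cM_\xi)\cong H^1(X,\cO_X).
$$
The bundles $R^1p_{\cM*}(\End_0\cU\otimes\eta)$, for $\eta$ in a neighbourhood of
the origin of $J$, form a universal deformation of $T\cM_\xi$.
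\end{coro}

\begin{proof}
Take $V$ to be the adjoint representation. Since $\cM_\xi$ is complete, there is a
neighbourhood of the origin of $J$ on which $H^0(X,\End_0E\otimes\eta)=0$ for all
$E\in\cM_\xi$. There $\cW(\eta)[1]$ is the vector bundle in the statement, and it
is $T\cM_\xi$ for $\eta=\cO_X$. The base of this family is smooth, and its
Kodaira--Spencer map is bijective by Theorem \ref{main}.
\end{proof}

The bundle $T\cM_\xi$ is stable, by \cite{hw} for $n=2$ and by \cite{ww} in
general. So the component of the moduli space of stable sheaves which contains it
is birational to $J$.

The variety $\cM(n,d)$ has more deformations than $X$ has, since its Albanese
variety can be deformed independently. A Picard bundle obstructs all the
additional directions.

\begin{coro}\label{schottky}
Let $\cM=\cM(n,d)$. Assume the hypotheses of Theorem \ref{family} and that
$|\lambda|\ne0$, and let $F\in\cM(n_0,d_0)$. Then $H^1(\cM,T\cM)$ has dimension
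$3g-3+g^2$. The bundle $\cW(F)$ extends to a first order deformation of $\cM$ if
and only if that deformation is induced by a deformation of $X$.
\end{coro}

\begin{proof}
Tensor product makes $\cM_\xi\times J$ a finite \'etale cover of $\cM$. So $T\cM$
is the direct sum of the tangent bundle along the fibres of $\det$ and the trivial
bundle with fibre $H^1(X,\cO_X)$ given by the action of $J$. By \cite{nr},
$H^0(T\cM_\xi)=0$ and the natural map $H^1(X,T)\to H^1(T\cM_\xi)$ is bijective. It
follows that
$$
H^1(\cM,T\cM)=H^1(X,T)\ \oplus\ \big(A\otimes H^1(X,\cO_X)\big),
$$
where the first summand consists of the deformations induced by those of $X$. Both
$\cU$ and $F$ extend in these directions, and hence so does $\cW=\cW(F)$.

The obstruction to extending $\cW$ is given by contraction with its Atiyah class,
and is linear. We must show that it is injective on the second summand. Let
$t_\eta$ denote the action of $\eta\in J$ on $\cM$. We have
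$({\rm id}\times t_\eta)^*\cU\cong\cU\otimes\eta\otimes N_\eta$ with
$N_\eta\in\Pic^0(\cM)$, and therefore
$$
t_\eta^*\cW\cong\cW(F\otimes\eta^{|\lambda|})\otimes N_\eta^{|\lambda|}.
$$
Let $b:H^1(X,\cO_X)\to A$ be the differential of $\eta\mapsto N_\eta$. The
contraction of the Atiyah class of $\cW$ with the vector field $v\in H^1(X,\cO_X)$
is then, up to sign, the image of $|\lambda|(v+b(v))\in H^1(X\times\cM,\cO)$. So
the obstruction for $\tau=\sum a_i\otimes v_i$ is, up to sign, the image in
$H^2(\End\cW)$ of
$$
|\lambda|\sum a_i\cup(v_i+b(v_i))\ \in\ H^2(X\times\cM,\cO)\subset
H^2(X\times\cM,\End F).
$$
The K\"unneth component of this class in $A\otimes H^1(X,\cO_X)$ is
$|\lambda|\tau$. The case $i=2$ of Theorem \ref{main} now shows that the
obstruction is non-zero when $\tau\ne0$.
\end{proof}

We return to an arbitrary $G$. Suppose that its centre acts trivially on $V$. Wang
and Wen \cite{ww} consider the reflexive sheaf on the moduli space of semistable
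$G$-bundles whose fibre at a general point $P$ is $H^1(X,V_P)$, where $V_P$ is the
associated vector bundle. They prove that it is stable when the highest weight is
small compared with $g$, and ask whether this bound is needed. Simplicity, which is
a necessary condition for stability, holds without it.

\begin{coro}\label{simple}
For $g\ge5$ this sheaf is simple, for every non-trivial irreducible $V$.
\end{coro}

\begin{proof}
The complement of the stable locus in $\fM$ has codimension at least $g-1$
\cite{bh}. Let $B$ be a component of the locus of stable $P$ with
$H^0(X,V_P)\ne0$. Take $P$ general in $B$ and a non-zero section $s$ of $V_P$. The
section deforms with $P$ along $B$. So the tangent space to $B$ is killed by the
map on $H^1$ induced by
$$
\ad P\longrightarrow V_P,\qquad\zeta\longmapsto\zeta s,
$$
where in the fixed case $\ad P$ is formed with $\fg'$. This is a non-zero map of
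polystable bundles of degree $0$ \cite{rr}, so its image is a direct summand of
both. The map on $H^1$ thus has rank at least $g-1$, and $B$ has codimension at
least $g-1$.

Hence the locus $\fU$ of stable $P$ with $H^0(X,V_P)=0$ is big. On it
$\cW(\cO_X)[1]$ is a vector bundle, which is simple by Theorem \ref{main}. Outside
a subset of codimension at least $2$ in $\fU$, it is the pull-back of the sheaf of
\cite{ww}. Every endomorphism of that sheaf is therefore a scalar.
\end{proof}

\section{Fourier--Mukai embeddings}\label{sfm}

In this section $(n,d)=1$, and $\fN$ is the stack of rank $n$ bundles $E$ with an
isomorphism $\det E\cong\xi$. We write $\cU$ for the universal bundle on both
$X\times\fN$ and $X\times\cM_\xi$. We need to compare cohomology on $\fN$ and on
$\cM_\xi$ in all degrees.

\begin{lemma}\label{window}
Let $x,y\in X$, possibly equal, and let $a\le(n-1)(g-1)$. Then every direct summand
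${\mathcal F}$ of $\cU_x^{\otimes a}\otimes(\cU_y^*)^{\otimes a}$ on $\fN$ has the
same cohomology on $\fN$ and on $\cM_\xi$.
\end{lemma}

\begin{proof}
Consider an unstable Harder--Narasimhan stratum with slopes
$\mu_1\ge\dots\ge\mu_n$, repeated according to rank. Let ${\mathbb G}_m$ act on the
graded pieces with weights $\mu_i-d/n$, up to a common positive factor which we
ignore. The normal bundle $N$ of the stratum has negative weights. The local
cohomology of ${\mathcal F}$ along the stratum vanishes if all the weights of
${\mathcal F}\otimes\det N$ are negative. This is the quantization theorem; see
\cite{tw} and \cite[Theorem 3.29]{hl}.

By Riemann--Roch, $\det N$ has weight $-w$, where
$$
w=\sum_{i<j}(\mu_i-\mu_j)(\mu_i-\mu_j+g-1)\ >\ (g-1)(n-1)(\mu_1-\mu_n).
$$
The weights of ${\mathcal F}$ are at most $a(\mu_1-\mu_n)$. So the condition holds
for every unstable stratum. Only finitely many strata affect a given degree of
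cohomology, and the lemma follows.
\end{proof}

\begin{thm}\label{fm}
Let $g\ge3$. The functor $D^b(X)\to D^b(\cM_\xi)$ with kernel $S^\lambda\cU$ is
fully faithful if and only if, up to duality and a power of the determinant,
$S^\lambda\C^n$ is $\bigwedge^a\C^n$ or $\Sym^a\C^n$ with $1\le a<n$.
\end{thm}

\begin{proof}
Put $V=S^\lambda\C^n$. By the criterion of Bondal and Orlov \cite{bo}, the functor
is fully faithful if and only if the following conditions hold on $\cM_\xi$.
\begin{itemize}
\item[(a)] For $x\ne y$, the bundle $V_x\otimes V_y^*$ has no cohomology.
\item[(b)] For all $x$, $h^i(\End V_x)$ is $1$ for $i=0,1$ and is $0$ for $i\ge2$.
\end{itemize}
These conditions are unchanged by duality and by twisting with the determinant.
For ${\rm SL}_n$, a dominant weight $\nu=(\nu_1,\dots,\nu_n)$ is regular exactly
when the numbers $\nu_i+n-i$ are distinct modulo $n$.

Let $V$ be $\bigwedge^a\C^n$ or $\Sym^a\C^n$ with $1\le a<n$. By Lemmas
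\ref{window} and \ref{hecke}, we can check (a) and (b) using Theorem
\ref{teleman}. The highest weight of $V$ is not in the root lattice, so (a) holds.
The representation $\End V$ is multiplicity free, with highest weights
$$
(1^j,0^{n-2j},(-1)^j)\quad\text{for }0\le j\le\min(a,n-a)
$$
in the exterior case, and
$$
(j,0^{n-2},-j)\quad\text{for }0\le j\le a
$$
in the symmetric case. The terms $j=0$ and $j=1$ contribute $\C$ in degrees $0$
and $1$ respectively. Let $j\ge2$. In the exterior case, the numbers $\nu_i+n-i$
for $i=1$ and $i=n-1$ are $n$ and $0$. In the symmetric case, the number for $i=1$
is congruent to $j-1$, which is one of the middle values $1,\dots,n-2$. So these
weights are not regular, and (b) holds.

Conversely, suppose that (b) holds. By Pieri's rule, the multiplicity $m$ of the
adjoint representation in $\End V$ is the number of $i$ with
$\lambda_i>\lambda_{i+1}$. Each copy contributes $1$ to $h^1(\End V_x)$, so $m=1$.
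After a twist we therefore have $\lambda=(a^k,0^{n-k})$ with $a\ge1$ and $0<k<n$,
and by duality we may assume that $k\le n/2$. There are two cases to exclude.

If $k=1$ and $a\ge n$, then $\End V$ contains the representation with highest
weight $\nu=(n,0^{n-2},-n)$. This weight is regular. The representation is a
summand of $(\C^n\otimes\C^{n*})^{\otimes n}$, and $n\le(n-1)(g-1)$.

If $k\ge2$ and $a\ge2$, then $n\ge4$, and $\End\bigwedge^k\C^n$ contains both the
trivial representation and the one with highest weight $(1,1,0^{n-4},-1,-1)$.
Taking Cartan products, we see that $\End V$ contains the representation with
highest weight $\nu=(2,2,0^{n-4},-2,-2)$. The numbers $\nu_i+n-i$ are
$$
n+1,\ n,\ n-3,\ \dots,\ 2,\ -1,\ -2,
$$
so $\nu$ is regular. The representation is a summand of
$(\C^n\otimes\C^{n*})^{\otimes4}$, and $4\le(n-1)(g-1)$.

In both cases Lemma \ref{window} applies to this summand of $\End V_x$. It has
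non-zero cohomology in degree $\ell(\nu)$, and $\ell(\nu)\ge2$ by \eqref{length}.
This contradicts (b).
\end{proof}

\begin{rem}
The first half of the proof uses Lemma \ref{window} only for $a\le n-1$. So the
functors listed in Theorem \ref{fm} are fully faithful for $g=2$ as well. For all
other $\lambda$ and $g\ge3$, full faithfulness fails, and Theorem \ref{family}
cannot be deduced from an embedding of derived categories.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ak} A. B. Altman and S. L. Kleiman, Compactifying the Picard scheme,
Adv. Math. {\bf 35} (1980), 50--112.

\bibitem{bv} V. Balaji and P. A. Vishwanath, Deformations of Picard sheaves and
moduli of pairs, Duke Math. J. {\bf 76} (1994), 773--792.

\bibitem{bs} A. A. Beilinson and V. V. Schechtman, Determinant bundles and
Virasoro algebras, Comm. Math. Phys. {\bf 118} (1988), 651--701.

\bibitem{bm} P. Belmans and S. Mukhopadhyay, Admissible subcategories in derived
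categories of moduli of vector bundles on curves, Adv. Math. {\bf 351} (2019),
653--675.

\bibitem{bbn1} I. Biswas, L. Brambila-Paz and P. E. Newstead, Deformations of the
Picard bundle, arXiv preprint, April 2001.

\bibitem{bbn2} I. Biswas, L. Brambila-Paz and P. E. Newstead, Deformations of the
generalised Picard bundle, Topology {\bf 45} (2006), 403--419.

\bibitem{bh} I. Biswas and N. Hoffmann, Poincar\'e families of $G$-bundles on a
curve, Math. Ann. {\bf 352} (2012), 133--154.

\bibitem{bo} A. Bondal and D. Orlov, Semiorthogonal decomposition for algebraic
varieties, arXiv:alg-geom/9506012.

\bibitem{ds} V. G. Drinfeld and C. Simpson, $B$-structures on $G$-bundles and
local triviality, Math. Res. Lett. {\bf 2} (1995), 823--829.

\bibitem{fk} A. Fonarev and A. Kuznetsov, Derived categories of curves as
components of Fano manifolds, J. London Math. Soc. {\bf 97} (2018), 24--46.

\bibitem{hl} D. Halpern-Leistner, The derived category of a GIT quotient,
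J. Amer. Math. Soc. {\bf 28} (2015), 871--912.

\bibitem{he} J. Heinloth, Uniformization of $\mathcal G$-bundles, Math. Ann.
{\bf 347} (2010), 499--528.

\bibitem{hw} J.-M. Hwang, Tangent vectors to Hecke curves on the moduli space of
rank 2 bundles over an algebraic curve, Duke Math. J. {\bf 101} (2000), 179--187.

\bibitem{ke} G. Kempf, Toward the inversion of abelian integrals I, Ann. of Math.
{\bf 110} (1979), 243--273.

\bibitem{lm1} K.-S. Lee and H.-B. Moon, Derived category and ACM bundles of moduli
space of vector bundles on a curve, Forum Math. Sigma {\bf 11} (2023).

\bibitem{lm2} K.-S. Lee and H.-B. Moon, Derived categories of symmetric products
and moduli spaces of vector bundles on a curve, arXiv:2309.15412.

\bibitem{mu} S. Mukai, Duality between $D(X)$ and $D(\hat X)$ with its application
to Picard sheaves, Nagoya Math. J. {\bf 81} (1981), 153--175.

\bibitem{na} M. S. Narasimhan, Derived categories of moduli spaces of vector
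bundles on curves, J. Geom. Phys. {\bf 122} (2017), 53--58.

\bibitem{nr} M. S. Narasimhan and S. Ramanan, Deformations of the moduli space of
vector bundles over an algebraic curve, Ann. of Math. {\bf 101} (1975), 391--417.

\bibitem{rr} S. Ramanan and A. Ramanathan, Some remarks on the instability flag,
T\^ohoku Math. J. {\bf 36} (1984), 269--291.

\bibitem{te} C. Teleman, Borel--Weil--Bott theory on the moduli stack of
$G$-bundles over a curve, Invent. Math. {\bf 134} (1998), 1--57.

\bibitem{tw} C. Teleman and C. T. Woodward, The index formula for the moduli of
$G$-bundles on a curve, Ann. of Math. {\bf 170} (2009), 495--527.

\bibitem{ww} J. Wang and X. Wen, Stability of representation cohomology sheaves on
moduli spaces of bundles, arXiv:2610.01481.

\bibitem{xy} K. Xu and S.-T. Yau, Semiorthogonal decomposition of
$D^b({\rm Bun}_2^L)$, arXiv:2108.13353.

\end{thebibliography}

\end{document}
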